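\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C\mathbb P}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\szego}{Szeg\"o }
\newcommand{\bcal}{\mathcal B}
\newcommand{\ecal}{\mathcal E}
\newcommand{\gcal}{\mathcal G}
\newcommand{\hcal}{\mathcal H}
\newcommand{\kcal}{\mathcal K}
\newcommand{\mcal}{\mathcal M}
\newcommand{\ocal}{\mathcal O}
\newcommand{\pcal}{\mathcal P}
\newcommand{\qcal}{\mathcal Q}
\newcommand{\ycal}{\mathcal Y}
\newcommand{\reg}{{\rm reg}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\numberwithin{equation}{section}

\title[Harmonic analysis on singular varieties]{Harmonic Analysis on Singular Toric and Projective Varieties}
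\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiffman, Tate and Zelditch wrote the \szego kernel of a smooth toric variety of dimension $m$ as a Toeplitz multiplier $\mcal_N$ of order $m$ applied to the pull back kernel $\langle x,y\rangle^N$. We determine what happens on an arbitrary reduced projective variety of pure dimension $m$. The norm of $\mcal_N$ has exact order $N^{m+\delta}$, where $\delta\ge0$ is a rational number computed from the flat limits of dilations of the variety. This is a sharp $L^2$ extension theorem for singular varieties. The multiplier is a Toeplitz operator over the regular locus, and is one globally only if the variety is smooth. For any toric variety we find all its eigenvalues up to a uniform constant, in terms of an integrality gap for the entropy. For normal polytopes of dimension $m\ge2$ we obtain the optimal bound $\delta\le m-2$.
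\end{abstract}

\maketitle

\section{Introduction}

A projective variety $M\subset\CP^d$ carries two natural reproducing kernels in each degree $N$. One is the \szego kernel, defined by integration over $M$. The other is the explicit kernel $\langle x,y\rangle^N$ inherited from projective space. Shiffman, Tate and Zelditch \cite[Theorem 1.1]{STZ} showed that on a smooth toric variety the first is obtained from the second by a Fourier multiplier, and that this multiplier is a Toeplitz operator. Most lattice polytopes, however, define singular varieties. Our aim is to find the correct form of their theorem with no assumption of smoothness or symmetry.

Throughout, $M\subset\CP^d$ is reduced and of pure dimension $m\ge1$. We put $L=\ocal(1)|_M$, with the Fubini--Study metric, and $dV=\omega^m/m!$, where $\omega=\frac i{2\pi}\partial\dbar\log\|z\|^2$. Sections of $L^N$ are regarded as equivariant functions on the circle bundle $X\subset S^{2d+1}$ over $M$, and we use the same letter for a point of $\CP^d$ and a unit vector over it. Let $S_N$ be the space of forms of degree $N$ on $\C^{d+1}$, let $\hcal_N=S_N|_M$, and let $\Pi_N$ be the orthogonal projection of $L^2(M,L^N)$ onto $\hcal_N$. For large $N$ we have $\hcal_N=H^0(M,L^N)$, so $\Pi_N$ is the \szego projector. The operator
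$$T_Nf(x)=\int_M\langle x,y\rangle^Nf(y)\,dV(y),\qquad \langle x,y\rangle=\sum x_j\bar y_j,$$
is positive and invertible on $\hcal_N$ and vanishes on its complement (\S\ref{s-fact}). The {\it multiplier} $\mcal_N$ is its inverse on $\hcal_N$, so that
\begin{equation}\label{factor}
\Pi_N(x,y)=\mcal_N\cdot\langle x,y\rangle^N .
\end{equation}

The size of $\mcal_N$ is governed by the limits of $M$ under magnification. Let $U(t)$ be a germ at $t=0$ of a holomorphic curve in $GL_{d+1}(\C)$, let $n\ge1$ be an integer, and put
$$g(t)=\diag(1,t^{-n},\dots,t^{-n})\,U(t).$$
Let $\C^d\subset\CP^d$ be the chart $z_0=1$. We call the closure $\ycal\subset\C^d\times(\C,0)$ of $\{(w,t):t\ne0,\ w\in g(t)M\}$ a {\it dilation family of weight $n$}. When $U$ is constant, its special fiber $\{t=0\}$ is a tangent cone of $M$ or is empty. In general the center of the dilation moves with $t$. For a point $p$ of the special fiber and $f\in\ocal_{\ycal,p}$, put
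$$v(f)=\sup\{s\ge0:\ |f|=O(|t|^s)\text{ on $\ycal$ near }p\}.$$

Our main result is the following.

\begin{theo}\label{main}
There is a rational number $\delta=\delta(M)\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] The smallest eigenvalue of $\mcal_N$ on $\hcal_N$ is $\asymp N^m$, and the largest is $\asymp N^{m+\delta}$.
\item[(ii)] $\delta=\max v(f)/n$, the maximum being over all dilation families, all $p$, and all $f\in\ocal_{\ycal,p}\setminus t\ocal_{\ycal,p}$. In particular, $\delta=0$ if and only if every dilation family has reduced special fiber.
\item[(iii)] $\mcal_N$ is a Toeplitz operator over $M_\reg$. That is, there is a symbol $\sigma_N\sim N^m(1+s_1N^{-1}+\cdots)$, $s_j\in C^\infty(M_\reg)$, such that whenever $\chi\in C_c^\infty(M_\reg)$ equals $1$ near a compact set $K$,
$$\sup_K|\mcal_Nf-\Pi_N(\chi\sigma_Nf)|=O(N^{-\infty})\,\|f\|_{L^2},\qquad f\in\hcal_N .$$
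\item[(iv)] If $\|N^{-s}\mcal_N-\Pi_N\sigma\Pi_N\|\to0$ for some $s\in\R$ and some continuous $\sigma\not\equiv0$ on $M$, then $M$ is smooth.
\end{enumerate}
\end{theo}

Here $\asymp$ means that the ratio lies between two positive constants. For smooth $M$ we may take $K=M$ in (iii), and we recover the Toeplitz property of \cite{STZ}. Part (i) is an extension theorem: every $f\in\hcal_N$ is the restriction of some $F\in S_N$ with
\begin{equation}\label{extension}
\int_{\CP^d}|F|^2\le C\,N^{m-d+\delta}\int_M|f|^2,
\end{equation}
and the right side has the best possible order in $N$.

On a toric variety we can find the whole spectrum. Let $A\subset\Z^m$ be a finite set whose differences generate $\Z^m$, let $P$ be its convex hull, and let $c_a>0$ for $a\in A$. Let $M$ be the closure of the image of $z\mapsto[\sqrt{c_a}\,z^a]_{a\in A}$. We do not assume that $M$ is smooth or normal. The monomials $\chi_\alpha$, with $\alpha$ a sum of $N$ elements of $A$, form an orthogonal basis of $\hcal_N$. As in \cite{STZ}, $\mcal_N\chi_\alpha=(\pcal_N(\alpha)\qcal_N(\alpha))^{-1}\chi_\alpha$, where the partition function $\pcal_N(\alpha)$ is the coefficient of $z^\alpha$ in $(\sum c_az^a)^N$ and $\qcal_N(\alpha)=\|\chi_\alpha\|_{L^2}^2$ is the norming function. For $u\in\R^A$ write $\hat Au=(\sum u_aa,\sum u_a)$, and put
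$$\Omega=\{u\in\R_{\ge0}^A:\hat Au=(\alpha,N)\},\qquad \ecal(u)=\sum_{a}u_a\log\frac{u_a}{Nc_a},$$
$$\Gamma_N(\alpha)=\min_{\Omega\cap\Z^A}\ecal-\min_\Omega\ecal .$$

\begin{theo}\label{toric}
There is a constant $C$, depending only on $A$, such that for all $N\ge1$, all sums $\alpha$ of $N$ elements of $A$, and all weights $c$,
$$C^{-1}N^me^{\Gamma_N(\alpha)}\le\frac1{\pcal_N(\alpha)\qcal_N(\alpha)}\le C\,N^me^{\Gamma_N(\alpha)} .$$
\end{theo}

For the cuspidal cubic $A=\{0,2,3\}$, for example, $\Gamma_N(3)=\frac12\log N+O(1)$, so the multiplier is not of order $m$.

Theorem \ref{toric} leads to a combinatorial formula for $\delta$. Let $\ell$ be an affine function on $\R^m$ with $\min_A\ell=0$. Call $u\in\R^A$ {\it admissible} if $u_a\ge0$ whenever $\ell(a)\ge1$, and define its {\it cost} to be $\sum u_a\max(\ell(a)-1,0)$. Suppose that $\hat Au=b$ has an admissible integer solution, and also an admissible real solution of cost zero. Then let $\gamma(\ell,b)$ be the least cost of an admissible integer solution.

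\begin{theo}\label{polytope}
For a toric variety, $\delta=\sup_{\ell,b}\gamma(\ell,b)$. Suppose that $m\ge2$, that $A=P\cap\Z^m$, and that $P$ is normal, i.e.\ every lattice point of every $NP$ is a sum of $N$ points of $A$. Then $\delta\le m-2$. In each dimension $m\ge2$, the supremum of $\delta$ over normal polytopes is $m-2$.
\end{theo}

We now compare with earlier work. For smooth $M$, the comparison of the two kernels is in \cite[\S4]{STZ} and \cite{EE}, and Finski \cite{F1,F2} has obtained precise asymptotics for extension from submanifolds. For singular $M$, the theorems of Bost \cite{Bo} and Randriambololona \cite{Ra} give extensions in the sup norm with a loss $e^{\epsilon N}$. The lack of a suitable $L^2$ extension theorem on singular spaces is pointed out in \cite[\S4]{F3}; see \cite{PV} for certain singular hypersurfaces in Fock space. We know of no earlier determination of the exponent in \eqref{extension}. Asymptotics of $\pcal_N$ and $\qcal_N$ in the interior of $P$ are given in \cite{TZ,STZ1}, and up to the boundary of a Delzant polytope in \cite{SoZ}. Maximum entropy estimates for lattice point counts appear in \cite{BH}, and integrality gaps for linear costs in \cite{HoS}.

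The closest work in method is the recent solution of the Arveson--Douglas conjecture by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT}. Both use compactness of families of transformed ideals. Uniform division, metrics on a resolution adapted to the scale $N^{-1/2}$, and a \v Cech--Dolbeault descent are the tools of \cite[Theorems B--E]{DFT}. We prove the versions that we need in Lemma \ref{division}(a) and \S\ref{s-order}. Those theorems concern the ambient norm and do not involve the $L^2$ norm on $M$. The step that brings in this norm is Lemma \ref{reduction}, which reduces the local extension problem to polynomials of bounded degree. The exponent then comes from subanalytic geometry.

One point is left open. In \cite{STZ} the formula \eqref{factor} is stated for the full \szego kernel of a smooth toric variety in {\it every} degree, on the ground that Delzant polytopes are normal. That assertion is Oda's conjecture. It is known in dimension three \cite{CL}, and we do not settle it. This is why we work with $\hcal_N$.

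\section{Background on the two kernels}

\subsection{The factorization}\label{s-fact}
Give $S_N$ the norm
$$\|F\|_*^2=\frac{(N+d)!}{N!}\int_{\CP^d}|F|^2\,\frac{\omega^d}{d!} .$$
Its reproducing kernel is $\langle x,y\rangle^N$, so $|F(x)|\le\|F\|_*$ for unit vectors $x$. It is the norm induced by $S_N\subset S_1^{\otimes N}$. If $\varrho:S_N\to L^2(M,L^N)$ denotes restriction, then $T_N=\varrho\varrho^*$. This proves the assertions preceding \eqref{factor}, and gives
\begin{equation}\label{min}
\langle\mcal_Nf,f\rangle=\min\{\|F\|_*^2:\ F\in S_N,\ F|_M=f\},\qquad f\in\hcal_N .
\end{equation}
A linear inclusion of $\CP^d$ in a larger projective space changes none of our objects, so we assume $m<d$.

\subsection{Volume estimates}
Let $B(x,r)$ be the ball of Euclidean radius $r$ in the unitary affine chart centered at $x$. On its boundary, $|\langle x,y\rangle|^2=(1+r^2)^{-1}$. We recall three facts from Lelong's theory \cite[Chapter III]{De}. The volume of $M\cap B(x,r)$ is at most $Cr^{2m}$. For $x\in M$ it is asymptotic to $\mu_xr^{2m}/m!$ as $r\to0$, where $\mu_x$ is the multiplicity. Finally, nonnegative plurisubharmonic functions satisfy the sub-mean value inequality on analytic sets, with a constant depending only on $m$. It follows that
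\begin{gather}
\int_M|\langle x,y\rangle|^NdV(y)\le CN^{-m}\qquad(x\in\CP^d),\label{schur}\\
N^m\int_M|\langle x,y\rangle|^{2N}dV(y)\longrightarrow\mu_x\qquad(x\in M),\label{mult}\\
|f(x)|^2\le C_{m,R}\,r^{-2m}\int_{M\cap B(x,r)}|f|^2dV\qquad(x\in M,\ f\in\hcal_N),\label{submean}
\end{gather}
the last for $r\le1$ and $Nr^2\le R^2$. In \eqref{submean} we use the frame $\langle\cdot,x\rangle^N$, whose norm on $B(x,r)$ lies between $e^{-R^2/2}$ and $1$.

\section{Local analysis}

We write $B_\rho$ for the ball of radius $\rho$ about the origin $o$ of the chart $z_0=1$. There we identify a form $h$ with the polynomial $h(1,w)$. A {\it dilation of ratio $1/r$ at $x$} is a map $g=\diag(1,r^{-1},\dots,r^{-1})U$, where $U$ is unitary and $Ux=(1,0,\dots,0)$. It carries $B(x,\rho r)$ onto $B_\rho$. For a reduced variety $Y$ and a holomorphic function $f$ on $Y\cap B_\rho$, put
$$q_{Y,\rho}(f)=\inf\Big\{\sup_{B_\rho}|F|:\ F\in\ocal(B_\rho),\ F|_Y=f\Big\}.$$

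We shall use the globally subanalytic sets and functions \cite{DM}. This class contains the semialgebraic functions and the restrictions of real analytic functions to compact balls. It is closed under first order definitions, such as suprema, and admits definable choice. A function of one variable in the class is given, for small $r>0$, by a convergent Laurent series in some $r^{1/n}$.

\subsection{Uniform division}\label{s-division}
Consider all coherent subsheaves $\gcal\subset\ocal^s$ on $\CP^n$ with a fixed Hilbert polynomial. For any sufficiently large $k$ they are all $k$-regular, and the spaces $V_1=H^0(\gcal(k))$ form a closed algebraic subset of a Grassmannian \cite{Ni}. The module $\bigoplus_{j\ge k}H^0(\gcal(j))$ has a linear resolution \cite{EG}. Hence there is an exact sequence
\begin{equation}\label{res}
0\to V_{n+1}\otimes\ocal(-k-n)\to\cdots\to V_2\otimes\ocal(-k-1)\to V_1\otimes\ocal(-k)\to\gcal\to0 .
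\end{equation}
Here $V_2=\ker(V_1\otimes S_1\to S_{k+1}^s)$ and $V_{i+1}=\ker(V_i\otimes S_1\to V_{i-1}\otimes S_2)$ for $i\ge2$. Thus $V_i\subset S_k^s\otimes S_1^{\otimes(i-1)}$, and the maps are given by evaluating the last tensor factor. The dimensions $b_i$ of the $V_i$ are determined by the Hilbert polynomial, so the $V_i$ vary continuously with $\gcal$. We put $b_0=s$.

A choice of orthonormal bases of the $V_i$ turns \eqref{res} into a tuple $D=(D_1,\dots,D_{n+1})$ of polynomial matrices on $\C^n$. We say that $D$ {\it belongs to} $\gcal$, or to $Y$ if $\gcal$ is the ideal sheaf of $Y$. The set $\kcal$ of all these tuples is compact and semialgebraic.

\begin{lem}\label{division}
{\rm(a)} For each $\rho>0$ there are $c(\rho)\in(0,\rho)$ and $C$ with the following property. If $D\in\kcal$, and the germs of a bounded holomorphic map $F$ on $B_\rho$ lie in the image of $D_i$, then $F=D_iG$ on $B_{c(\rho)}$ with $G$ holomorphic and $\sup|G|\le C\sup|F|$.

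{\rm(b)} Let $s=1$ and fix $l$. There are $c,C>0$ and a globally subanalytic function $\nu$ on $\kcal\times S_l$ such that, whenever $D$ belongs to a reduced variety $Y$,
$$q_{Y,c}(h)\le\nu(D,h)\le C\,q_{Y,1}(h).$$
\end{lem}

\begin{proof}
Fix $D^0\in\kcal$. Douady's theorem on privileged neighborhoods \cite[\S7]{Do} provides a compact polycylinder $K\subset B_\rho$, with $o$ in its interior, that has the following property. Let $\bcal_i$ be the Banach space of continuous maps $K\to\C^{b_i}$ that are holomorphic in the interior. Then $(\bcal_\bullet,D^0)$ is exact in positive degrees, and all its images are closed and complemented.

Choose closed complements $C_i$ to $D^0_{i+1}\bcal_{i+1}$ in $\bcal_i$. The maps
$$\Psi_i(D):C_{i+1}\oplus C_i\to\bcal_i,\qquad(G,H)\mapsto D_{i+1}G+H,$$
are isomorphisms at $D=D^0$. They remain so on a closed ball about $D^0$ in the space of coefficients, and their inverses are bounded and holomorphic in $D$. If $D\in\kcal$ lies in this ball, then $D_iD_{i+1}=0$, and so $D_i\bcal_i=D_iC_i$.

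In (a), Cartan's Theorem B gives $F\in D_i\bcal_i$. Therefore $\Psi_{i-1}(D)^{-1}F=(G,0)$ for some $G$, and this $G$ satisfies the required bound on $K$.

For (b), take $\rho=1$ and $\overline B_c\subset\operatorname{int}K$. Let $p_D(F)$ be the $C_0$-component of $\Psi_0(D)^{-1}F$, and put $\nu(D,h)=\max_{\overline B_c}|p_D(h)|$. The function $p_D(h)(w)$ is linear in $h$ and holomorphic in $(D,w)$, so $\nu$ is globally subanalytic. Since $p_D(h)=h$ on $Y\cap K$, we have $q_{Y,c}(h)\le\nu(D,h)$. If $F\in\ocal(B_1)$ agrees with $h$ on $Y$, then $F-h\in D_1C_1$. Hence $p_D(h)=p_D(F)$, which gives the other inequality.

Finitely many of the balls cover $\kcal$. We take the worst constants, and define $\nu$ by means of the first ball that contains $D$.
\end{proof}

\subsection{Reduction to bounded degree}
In the next lemma $|h|$ denotes the Fubini--Study norm $|h(z)|/\|z\|^l$. The point is that the $h_i$ are bounded on $Y$ only. They may be very large off $Y$.

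\begin{lem}\label{reduction}
There are $l,c,C$, depending only on $M$, with the following property. Let $Y=gM$ with $g\in GL_{d+1}(\C)$, and let $f$ be holomorphic on $Y\cap B_1$ with $|f|\le1$. Then
$$f=\sum a_ih_i\quad\text{on }Y\cap B_c,$$
where there are at most $C$ terms, $h_i\in S_l$, $\sup_Y|h_i|\le1$, $a_i\in\ocal(B_c)$ and $|a_i|\le C$.
\end{lem}

\begin{proof}
The Hilbert scheme is compact, so it suffices to treat those $Y=gM$ that lie near a fixed point $Y_0$ of it. The integer $l$ produced below does not depend on $Y_0$. Note that a compact set that misses $Y_0$ also misses all nearby $Y$.

{\it Step 1: projection.} Choose a linear projection $\pi=[\lambda_0:\dots:\lambda_m]$ whose center misses $Y_0\cup\{o\}$, with $\pi(o)$ the origin of $\C^m$. For $Y$ near $Y_0$, the map $\pi:Y\to\CP^m$ is finite of degree $\tau=\deg M$, and the metrics on $\pi^*\ocal(1)=\ocal_Y(1)$ coming from $\CP^m$ and $\CP^d$ are uniformly comparable.

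Choose $\rho<1$ so that $\partial B_\rho$ misses the finite set $Y_0\cap\pi^{-1}\pi(o)$. There is then a ball $B'\subset\C^m$ about the origin such that $Y\cap\pi^{-1}(B')\cap\partial B_\rho=\emptyset$ for all $Y$ near $Y_0$. The function $\tilde f$, equal to $f$ inside $B_\rho$ and to $0$ outside, is a section of $\pi_*\ocal_Y$ over $B'$.

{\it Step 2: separating the sheets.} Choose a hypersurface $\Delta\subset\CP^m$ such that $Y^\circ=Y\setminus\pi^{-1}\Delta$ is an unramified covering of $\CP^m\setminus\Delta$. Let $\mathcal W$ be the Hilbert space of holomorphic sections of $\pi^*\ocal(m)$ on $Y^\circ$ that are square integrable for the metric and volume form pulled back from $\CP^m$. Let $\Tr$ denote summation over the fibers of $\pi$. If $\eta\in\mathcal W$ and $\phi$ is a local section of $\pi_*\ocal_Y$, then $\Tr(\phi\eta)$ is holomorphic off $\Delta$ and locally square integrable. It is therefore holomorphic across $\Delta$.

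Take linear forms $\lambda,\lambda'$ whose ratio has $\tau$ distinct finite values on some fiber of the covering. By Vandermonde's determinant, the map $\eta\mapsto(\Tr(\lambda^i\lambda'^{\,\tau-1-i}\eta))_{0\le i<\tau}$ embeds $\mathcal W$ in $H^0(\CP^m,\ocal(m+\tau-1))^\tau$. So $\dim\mathcal W\le s$, with $s$ depending only on $m$ and $\tau$.

We claim that for each $y\in Y^\circ$ there is $\eta\in\mathcal W$ with $|\eta(y)|=1$ and $\|\eta\|\le C_m$ that vanishes at the other points of the fiber of $y$. We use the Ohsawa--Takegoshi theorem \cite{OT}. It states that if $Z$ is a Stein manifold, $\psi$ is plurisubharmonic, and $\zeta$ is holomorphic with $d\zeta\ne0$ on $Z_0=\{\zeta=0\}$, then for each holomorphic top form $\beta$ on $Z_0$ there is a holomorphic top form $\tilde\beta$ on $Z$, equal to $\beta\wedge d\zeta$ along $Z_0$, with
$$\int_Z|\tilde\beta|^2e^{-\psi}(1+|\zeta|^2)^{-2}\le C\int_{Z_0}|\beta|^2e^{-\psi},$$
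where $C$ is absolute. Take unitary affine coordinates $\zeta_1,\dots,\zeta_m$ centered at $\pi(y)$. The part of $Y^\circ$ over this chart is Stein, and $d\zeta_1\wedge\dots\wedge d\zeta_m$ vanishes nowhere on it. Applying the theorem $m$ times gives a function $\eta$ with the prescribed values on the fiber and $\int|\eta|^2\prod(1+|\zeta_i|^2)^{-2}\le C_m$. This weight dominates $(1+|\zeta|^2)^{-2m-1}$. So $\eta$ is a square integrable section of $\pi^*\ocal(m)$, and it extends to $Y^\circ$. The claim follows.

{\it Step 3: division.} Let $\eta_1,\dots,\eta_s$ be an orthonormal basis of $\mathcal W$, completed by zeros. Define
$$\Theta:\pi_*\ocal_Y\to\ocal(m)^s,\qquad\Theta\phi=(\Tr(\phi\eta_i))_{i\le s}.$$
By the claim and the Cauchy--Schwarz inequality,
\begin{equation}\label{theta}
|\phi(y)|\le C\,|\Theta\phi(\pi y)|
\end{equation}
on $Y^\circ$, and by continuity on all of $Y$. Thus $\Theta$ is injective. The sheaf $\gcal=\Theta(\pi_*\ocal_Y)\otimes\ocal(-m)\subset\ocal^s$ has a Hilbert polynomial that depends only on $M$. We apply \S\ref{s-division} to it, with $k$ so large that $S_l\to H^0(M,\ocal(l))$ is onto for $l=k-m$. An orthonormal basis of $H^0(\gcal(k))$ then has the form $\{\Theta h_i\}$ with $h_i\in S_l$. By \eqref{theta}, $\sup_Y|h_i|\le C$.

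Since $|\tilde f|\le1$ and $\|\eta_i\|\le1$, we have $\|\Theta\tilde f\|_{L^2(B')}\le C$. So $\Theta\tilde f$ is uniformly bounded on $\frac12B'$. By Lemma \ref{division}(a), $\Theta\tilde f=\sum\tilde a_i\,\Theta(h_i/\lambda_0^l)$ on a smaller fixed ball, with $|\tilde a_i|\le C$. Since $\Theta$ is injective, $f=\sum(\tilde a_i\circ\pi)\lambda_0^{-l}h_i$ on $Y\cap B_c$ for a fixed small $c$. Dividing the $h_i$ by a constant completes the proof.
\end{proof}

\subsection{The local exponent}
The following proposition defines $\delta$.

\begin{prop}\label{local}
There are a rational number $\delta\ge0$ and constants $c,C>0$ such that the following hold for small $r>0$.

{\rm(a)} For every $x\in\CP^d$ and every bounded holomorphic function $f$ on $M\cap B(x,r)$, there is $F\in\ocal(B(x,cr))$ that agrees with $f$ on $M$ and satisfies $\sup|F|\le Cr^{-\delta}\sup|f|$.

{\rm(b)} There are a dilation $g$ of ratio $1/r$ and $h\in S_l$ with $\sup_{gM}|h|\le1$ and $q_{gM,1}(h)\ge C^{-1}r^{-\delta}$. The unitary factor $U$ of $g$, and $h$, may be taken to be convergent Laurent series in some $r^{1/n}$.
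\end{prop}

\begin{proof}
Apply Lemma \ref{division}(b) to the Hilbert polynomial of $M$, with $l$ from Lemma \ref{reduction}. Let $\kappa(r)$ be the supremum of $\nu(D,h)$ over all dilations $g$ of ratio $1/r$, all $D$ belonging to $gM$, and all $h\in S_l$ with $\sup_{gM}|h|\le1$.

For fixed $r$ the dilations form a compact set, so each such $h$ agrees on $gM$ with a form of bounded norm. Hence $\kappa(r)<\infty$. Taking $h=z_0^l$ and a dilation at a point of $M$ gives $\kappa(r)\ge1$. The function $\kappa$ is globally subanalytic, so $\kappa(r)\asymp r^{-\delta}$ for a rational $\delta\ge0$.

In Lemma \ref{reduction} we have $q_{Y,c}(h_i)\le\kappa(r)$, after decreasing $c$ if necessary. This gives (a). For (b), make a definable choice of $(U,D,h)$ with $\nu(D,h)\ge\kappa(r)/2$.
\end{proof}

\section{The multiplier of a singular variety}

\subsection{Proof of Theorem \ref{main}: the exact order}\label{s-order}
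By \eqref{schur} and Schur's test, $\|T_N\|\le CN^{-m}$. For $x\in M$, the section $k_x=\langle\cdot,x\rangle^N$ satisfies
\begin{equation}\label{peak}
\langle\mcal_Nk_x,k_x\rangle=1,\qquad\|k_x\|_{L^2}^2\sim\mu_xN^{-m},
\end{equation}
by \eqref{min} and \eqref{mult}. So the smallest eigenvalue is $\asymp N^m$. For the largest eigenvalue we may assume that $N$ is large.

\subsubsection{The lower bound}
Let $r=N^{-1/2}$. Take $g$ and $h$ from Proposition \ref{local}(b), let $x$ be the center of $g$, and put $F=\langle\cdot,x\rangle^{N-l}\,h\circ g$. For $y\in X$ and $t=1-|\langle y,x\rangle|^2$,
$$|F(y)|^2\le(1-t)^{N-l}(1+Nt)^l\le C(1-t)^{N/2}.$$
Thus $\|F\|^2_{L^2(M)}\le CN^{-m}$, by \eqref{schur}. Suppose that $G\in S_N$ agrees with $F$ on $M$. Then $(G/\langle\cdot,x\rangle^N)\circ g^{-1}$ extends $h$ from $gM\cap B_1$ to $B_1$, and it is bounded there by $e^{1/2}\|G\|_*$. Hence $\|G\|_*^2\ge cN^\delta$. By \eqref{min}, $\|\mcal_N\|\ge cN^{m+\delta}$.

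\subsubsection{Metrics on the resolution}
Let $V_p\subset S_1^{\otimes(k+p-1)}$ be the spaces in \eqref{res} for the ideal sheaf of $M$. Put $E_0=\ocal(N)$ and $E_p=V_p\otimes\ocal(N-k-p+1)$, and let $D:E_p\to E_{p-1}$ be the differential. For $0<r\le1$ and $y\in\CP^d$, define a Hermitian form on $S_1$ by
$$H_y(\lambda)=r^2\|\lambda\|_*^2+(1-r^2)|\lambda(y)|^2 .$$
These forms induce metrics on the $E_p$. Since $|\lambda(y)|^2\le H_y(\lambda)$, the map $D$ has pointwise norm at most $1$.

Let $g$ be a dilation of ratio $1/r$ at $x$. Then $H_x(\lambda)=\|\lambda\circ g^{-1}\|_*^2$. So in the coordinates $w=gy$, and in $H_x$-orthonormal bases, $D$ is a tuple belonging to $gM$. If $\lambda\circ g^{-1}=\lambda_0+\lambda'\cdot w$, then
$$H_y(\lambda)=r^2|\lambda_0|^2+|\lambda'|^2+(1-r^2)\frac{|\lambda_0+\lambda'\cdot w|^2}{1+r^2|w|^2}.$$
This is a smooth family of positive definite forms for $(r,w)\in[0,1]\times\overline B_1$. Consequently $H_y$ and $H_x$ are uniformly comparable for $y\in B(x,r)$, and the trivial bundles with fibers $V_p$ have curvature $O(r^{-2})$.

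Fix $R$ large and put $r=RN^{-1/2}$. Then the curvature of $E_p\otimes K_{\CP^d}^{-1}$ is at least $cN\omega$ in the sense of Nakano. By the $L^2$ existence theorem \cite[Chapter VIII]{De}, every smooth $\dbar$-closed $E_p$-valued $(0,j)$-form $\Phi$ with $j\ge1$ can be written as
\begin{equation}\label{hormander}
\Phi=\dbar u,\qquad u\text{ smooth},\qquad\|u\|_{L^2}\le Cr\|\Phi\|_{L^2}.
\end{equation}
From now on the constants may depend on $R$.

\subsubsection{The upper bound}
Let $f\in\hcal_N$. Let $\rho_0$ be the constant $c$ of Proposition \ref{local}, and define $\rho_{p+1}=c(\rho_p/2)$ by Lemma \ref{division}(a). Fix $\epsilon$ much smaller than $\rho_d$. Choose a cover of $\CP^d$ by balls $B(x_j,\epsilon r)$ for which the balls $B(x_j,3r)$ have bounded overlap, and a subordinate partition of unity $\{\chi_j\}$ with $|d\chi_j|\le C/r$. Proposition \ref{local}(a), applied in the frame $\langle\cdot,x_j\rangle^N$, gives holomorphic sections $F_j$ of $E_0$ on $B(x_j,\rho_0r)$ that agree with $f$ on $M$. By \eqref{submean} they satisfy
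$$\Lambda^2:=r^{2d}\sum_j\sup|F_j|^2\le Cr^{2d-2m-2\delta}\|f\|_{L^2}^2 .$$

Consider the tuples $J=(j_0,\dots,j_p)$ for which the supports of the $\chi_{j_i}$ have a common point. For $p\le d$ we construct holomorphic sections $F^p_J$ of $E_p$ on $B(x_{j_0},\rho_pr)$ such that $F^0_j=F_j$ and
$$DF^{p+1}=\check\delta F^p,\qquad r^{2d}\sum_J\sup|F^p_J|^2\le C\Lambda^2,$$
where $\check\delta$ is the \v Cech coboundary. Suppose that $F^p$ has been constructed. Then $(\check\delta F^p)_J$ is defined on $B(x_{j_0},\rho_pr/2)$. It vanishes on $M$ if $p=0$, and is annihilated by $D$ if $p\ge1$. By exactness its germs lie in the image of $D$. Lemma \ref{division}(a), applied after a dilation at $x_{j_0}$, gives $F_J^{p+1}$. The bound persists because each index occurs in boundedly many tuples.

Now put
$$\Phi^p=\sum_J\chi_{j_0}\,\dbar\chi_{j_1}\wedge\dots\wedge\dbar\chi_{j_p}\otimes F^p_J .$$
Then $\|\Phi^p\|_{L^2}\le Cr^{-p}\Lambda$. Since $\sum\chi_j=1$, we have $\dbar\Phi^p=D\Phi^{p+1}$ for $p<d$. Also $\dbar\Phi^d=0$, by degree. Starting from $u^{d+1}=0$, use \eqref{hormander} to solve
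$$\dbar u^p=\Phi^p-Du^{p+1},\qquad p=d,d-1,\dots,1 .$$
Each right side is $\dbar$-closed because $D^2=0$, and inductively $\|u^p\|_{L^2}\le Cr^{1-p}\Lambda$. The section $F=\Phi^0-Du^1$ is holomorphic. It equals $f$ on $M$, since $D:E_1\to E_0$ vanishes there. Finally,
$$\|F\|_*^2\le CN^d\Lambda^2\le CN^{m+\delta}\|f\|_{L^2}^2 .$$
By \eqref{min}, this completes the proof of (i).\qed

\subsection{Proof of Theorem \ref{main}: the formula for the exponent}
Let $\ycal$ be a dilation family of weight $n$. The map $t\mapsto Y_t=g(t)M$ extends to a holomorphic map from a disc to the Hilbert scheme. The resulting family is flat, and is reduced over $t\ne0$. So its affine part is $\ycal$, and $\ocal_\ycal/t\ocal_\ycal=\ocal_{Y_0}$ on $\C^d$.

Suppose that $f\in\ocal_{\ycal,p}$ satisfies $|f|=O(|t|^s)$ with $s>n\delta$. Composing $U(t)$ with a translation of order $t^n$, we may assume that $p=(o,0)$. Represent $f$ by a holomorphic function $F(w,t)$. For fixed $\rho$, the set $g(t)^{-1}B_\rho$ lies between two balls about $U(t)^{-1}o$ with radii $\asymp\rho|t|^n$. By Proposition \ref{local}(a), there are holomorphic functions $G_t$ on a fixed ball about $o$ that agree with $F(\cdot,t)$ on $Y_t$ and satisfy $\sup|G_t|=O(|t|^{s-n\delta})$. By Lemma \ref{division}(a),
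$$F(\cdot,t)-G_t=D_1(t)\,H_t$$
on a smaller fixed ball, where $D(t)$ belongs to $Y_t$ and $H_t$ is uniformly bounded. Let $t\to0$ along a subsequence and apply Montel's theorem. We find that $F(\cdot,0)$ lies in the ideal of $Y_0$ at $o$, that is, $f\in t\ocal_{\ycal,p}$. Thus $v(f)\le n\delta$ for all $f\notin t\ocal_{\ycal,p}$.

To attain equality, take $U$ and $h$ from Proposition \ref{local}(b) and put $r=t^n$. Being bounded, $U(t)$ is holomorphic at $t=0$, so it defines a dilation family $\ycal$. The function $h(w,t)$ is meromorphic, with poles only on $t=0$. Suppose that $a$ is an integer such that $t^ah$ is holomorphic on $\ycal$ at all its points in $\overline B_1\times\{0\}$. By Cartan's Theorem B it extends to a neighborhood of $\overline B_1\times\{0\}$. Then $q_{Y_t,1}(h)=O(t^{-a})$, and so $a\ge n\delta$. Take the least such $a$. At some point $p$, the germ $f=t^ah$ is not in $t\ocal_{\ycal,p}$.

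By construction, $h$ is bounded near $p$ on the part of $\ycal$ where $t$ is real and positive. It is then bounded on $\ycal$ near $p$. Otherwise it would have a pole along a component of $\{t=0\}$ in the normalization of $\ycal$. It would then tend to infinity along a transversal disc, and on this disc $t$ takes all small positive values. Hence $v(f)\ge a\ge n\delta$, and the formula in (ii) follows.

If $f\notin t\ocal_{\ycal,p}$ is nilpotent on the special fiber, then $v(f)>0$. Conversely, if $v(f)>0$, then $f$ vanishes at the points of the special fiber near $p$, so it is nilpotent there. This gives the last assertion of (ii).\qed

\subsection{Proof of Theorem \ref{main}: the Toeplitz property}
We first prove (iv). Testing the hypothesis on $k_x$ and using \eqref{peak}, we obtain $N^{m-s}/\mu_x\to\sigma(x)$ for every $x\in M$. Hence $s=m$ and $\sigma(x)=1/\mu_x$. Since $\sigma$ is continuous and $M_\reg$ is dense, $\mu_x\equiv1$. So $M$ is smooth.

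For (iii) we use the local reproducing formula of Berman, Berndtsson and Sj\"ostrand \cite[\S2]{BBS}. Let $W\Subset M_\reg$ be a small coordinate polydisc, and let $\iota:W\to\C^{d+1}$ be a holomorphic lift. Define holomorphic functions $\psi$ and $\theta$ by
$$\psi(y,\bar x)=\log\langle\iota(y),\iota(x)\rangle,\qquad\theta(x,y,\xi)=\int_0^1\psi_y(tx+(1-t)y,\xi)\,dt .$$
Thus $\psi(y,\xi)-\psi(x,\xi)=(y-x)\cdot\theta$, and the matrix $\theta_\xi$ is invertible. Let $\chi\in C_c^\infty(W)$ equal $1$ near a compact set, over which $y$ ranges. For a holomorphic amplitude $a(x,y,\xi)$ and a holomorphic section $f$, written in the local frame, put
$$I(a)f(y)=N^m\int\chi(x)\,e^{N(y-x)\cdot\theta(x,y,\bar x)}a(x,y,\bar x)f(x)\,dx,$$
where $dx$ is Lebesgue measure. We measure values in the Hermitian norm, and write $\equiv$ for equality up to $O(e^{-cN})\sup_W|f|$. By \eqref{schur}, $|I(a)f|\le C\sup_W|f|$. The formula of \cite{BBS} states that $I(\pi^{-m}\det\theta_\xi)f\equiv f$.

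Any amplitude can be written as $a=a(x,x,\xi)+(y-x)\cdot\theta_\xi b$, with $b$ a holomorphic vector. Integration by parts in $\bar x$ gives
$$I\big((y-x)\cdot\theta_\xi b\big)f\equiv-N^{-1}I(\operatorname{div}_\xi b)f .$$
Starting from $\pi^{-m}\det\theta_\xi$ and iterating, we obtain a series $\sum N^{-j}a_j(x,\xi)$ of amplitudes that do not depend on $y$. Moreover $a_0(x,\bar x)\,dx=dV$. Put $s_j=a_j(x,\bar x)/a_0(x,\bar x)$. Then, for every $j\ge1$,
\begin{equation}\label{reproduce}
\Big|f-T_N\Big(\chi\sum_{i<j}N^{m-i}s_if\Big)\Big|(y)\le C_jN^{-j}\sup_W|f| .
\end{equation}
Taking $f=k_y$ and applying Laplace's method shows, by induction, that \eqref{reproduce} determines the $s_i$. They are therefore defined on all of $M_\reg$. Let $\sigma_N$ be a Borel sum.

Now let $K$ and $\chi$ be as in (iii). Let $K^*$ be a compact neighborhood of $K$ near which $\chi=1$. Put $\phi=\mcal_Nf-\Pi_N(\chi\sigma_Nf)\in\hcal_N$. By (i) and \eqref{submean}, $\sup_M|\phi|\le CN^{3m/2+\delta}\|f\|_{L^2}$. The kernel of $T_N$ is exponentially small away from the diagonal, so \eqref{reproduce} gives
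$$T_N\phi=f-T_N(\chi\sigma_Nf)=O(N^{-\infty})\|f\|_{L^2}\quad\text{on }K^* .$$
Apply \eqref{reproduce} with $j=1$ to $\phi$. For compact sets $K_1\subset\operatorname{int}K_2$ in $K^*$, it yields
$$\sup_{K_1}|\phi|\le N^m\sup_{K_1}|T_N\phi|+CN^{-1}\sup_{K_2}|\phi|+Ce^{-cN}\sup_M|\phi| .$$
Iterating along an arbitrarily long chain of compact sets between $K$ and $K^*$, we get $\sup_K|\phi|=O(N^{-\infty})\|f\|_{L^2}$.\qed

\section{\szego kernels on singular toric varieties}

Until \S\ref{s-poly}, all constants depend only on $A$. Let $\bar u$ minimize $\ecal$ on $\Omega$, and let $u^0$ minimize it on $\Omega\cap\Z^A$. Let $P'$ be the smallest face of $P$ that contains $\alpha/N$. All points of $\Omega$ are supported in $P'$. By Lagrange's rule, $\bar u_a>0$ for $a\in A\cap P'$, and $\log(\bar u_a/c_a)$ is an affine function of $a$ there. Hence, on $\Omega$,
\begin{equation}\label{relative}
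\ecal(u)-\ecal(\bar u)=\sum_a\eta(u_a,\bar u_a),\qquad\eta(u,\lambda):=u\log\frac u\lambda-u+\lambda .
\end{equation}
We recall that $(\sqrt u-\sqrt\lambda)^2\le\eta(u,\lambda)\le(u-\lambda)^2/\lambda$.

Put $\beta_a=\sqrt{1+\bar u_a}$ and $\|v\|_\beta=\max_a|v_a|/\beta_a$. Choose $a_0$ with $\bar u_{a_0}$ maximal, so that $\beta_{a_0}\asymp\sqrt N$. Let
$$\Sigma=\max_J\prod_{a\in J}\beta_a,$$
where $J\subset A$ runs over the sets for which $\{a-a_0\}_{a\in J}$ is a basis of $\R^m$. By the determinant formula for the volume of a zonotope, $Z=\sum_{a}[-\beta_a,\beta_a]\,(a-a_0)$ has volume $\asymp\Sigma$. Theorem \ref{toric} is the product of the two estimates in the following proposition.

\begin{prop}\label{PQ}
$\pcal_N(\alpha)\asymp\Sigma^{-1}e^{-\ecal(u^0)}$ and $\qcal_N(\alpha)\asymp N^{-m}\,\Sigma\,e^{\ecal(\bar u)}$.
\end{prop}

\subsection{Lattice points near the minimum}
A {\it circuit} is a primitive integer vector of minimal support in $\ker\hat A$. There are finitely many. Every $v\in\ker\hat A$ has a {\it conformal decomposition} $v=\sum t_jg_j$ \cite{Ro}. This has at most $\#A$ terms, the $t_j$ are positive, the $g_j$ are circuits, and each nonzero entry of $g_j$ has the sign of the corresponding entry of $v$. The first assertion of the next lemma is the proximity theorem of \cite{HS}.

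\begin{lem}\label{proximity}
We have $|u^0-\bar u|\le C$. For $u\in\Omega\cap\Z^A$, we have $\ecal(u)\ge\ecal(u^0)+c\|u-u^0\|_\beta-C$.
\end{lem}

\begin{proof}
Let $u\in\Omega$, and decompose $v=u-u^0=\sum t_jg_j$ conformally. If $v'=\sum t_j'g_j$ with $0\le t_j'\le t_j$, then $u^0+v'$ and $u-v'$ lie in $\Omega$. Since $(x\log x)''=1/x$,
\begin{equation}\label{exchange}
\ecal(u)+\ecal(u^0)-\ecal(u^0+v')-\ecal(u-v')\ge\sum_{v_a\ne0}\frac{|v'_a|\,|v_a-v'_a|}{u^0_a+|v_a|} .
\end{equation}

First take $u=\bar u$ and $t'_j=\lfloor t_j\rfloor$. Then $\ecal(u^0+v')\ge\ecal(u^0)$, so $\ecal(\bar u-v')\le\ecal(\bar u)$. Strict convexity gives $v'=0$. Thus all $t_j<1$, which proves the first assertion.

Next take $u$ integral and $t_j'=\lfloor t_j/2\rfloor$. The left side of \eqref{exchange} is then at most $\ecal(u)-\ecal(u^0)$. Choose $a$ with $|v_a|=s\beta_a$, where $s=\|v\|_\beta$. We have $|v_a|/2-C\le|v_a'|\le|v_a|/2$ and $u^0_a\le C\beta_a^2$. For large $s$, the right side is therefore at least $cs^2/(C+s)\ge c's$.
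\end{proof}

Let $n(s)$ be the number of $v\in\Z^A\cap\ker\hat A$ with $\|v\|_\beta\le s$. Covering a box by translates of a smaller one gives
\begin{equation}\label{doubling}
n(s')\le C(1+s'/s)^{\#A}\,n(s).
\end{equation}
We claim that
\begin{equation}\label{count}
n(1)\asymp\Sigma^{-1}\prod_{a\ne a_0}\beta_a .
\end{equation}
Consider the box of integer vectors $v$ with $\sum v_a=0$ and $|v_a|\le\beta_a$ for $a\ne a_0$. It has $\asymp\prod_{a\ne a_0}\beta_a$ elements. Its image under $v\mapsto\sum v_a(a-a_0)$ has at least $\Sigma$ points, as we see by using only the coordinates in $J$ and $a_0$. The image has at most $\#(Z\cap\Z^m)\le C\Sigma$ points, since $Z$ contains a fixed neighborhood of $0$. Each fiber has at most $n(2\#A)$ elements. Conversely, each point of the image has at least $n(1)$ preimages in the box of twice the size. With \eqref{doubling}, this proves \eqref{count}.

\subsection{Proof of Theorem \ref{toric}: the partition function}
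By the multinomial theorem and Stirling's formula,
$$\pcal_N(\alpha)\asymp\sqrt N\sum_{u\in\Omega\cap\Z^A}e^{-\ecal(u)}\prod_a(1+u_a)^{-1/2}.$$
Suppose that $\|u-u^0\|_\beta\le s$, where $s\ge1$. Then $(1+u_a)^{-1/2}\le Cs/\beta_a$, because either $\beta_a\le Cs$ or $u_a\ge\bar u_a/2$. By Lemma \ref{proximity} and \eqref{doubling}, the sum is at most
$$C\,e^{-\ecal(u^0)}\prod_a\beta_a^{-1}\sum_{s=1}^\infty s^{\#A}e^{-cs}n(s)\le C\,n(1)\,e^{-\ecal(u^0)}\prod_a\beta_a^{-1}.$$

For the lower bound, take $u=u^0+v$ with $v\in\Z^A\cap\ker\hat A$ and $\|v\|_\beta\le\epsilon$, where $\epsilon$ is a small constant. If $v_a\ne0$, then $\beta_a\ge1/\epsilon$. In that case $u_a>0$ and $\eta(u_a,\bar u_a)\le C$. So $u\in\Omega$, and \eqref{relative} gives $\ecal(u)\le\ecal(u^0)+C$. Also $1+u_a\asymp\beta_a^2$ for all $a$. There are $n(\epsilon)\ge c\,n(1)$ such $u$. The first estimate of Proposition \ref{PQ} now follows from \eqref{count} and $\beta_{a_0}\asymp\sqrt N$.\qed

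\subsection{Proof of Theorem \ref{toric}: the norming function}
For $y\in X$ put $p_a=|y_a|^2$. The moment map $\mu(y)=\sum p_aa$ pushes $dV$ forward to Lebesgue measure on $P$. On the open orbit, $\log(p_a/c_a)$ is affine in $a$. Hence
\begin{equation}\label{monomial}
|\chi_\alpha(y)|^2=\prod_a(p_a/c_a)^{\bar u_a}=\exp\Big(\ecal(\bar u)-\sum_a\eta(\bar u_a,Np_a)\Big).
\end{equation}
If $\sum\eta(\bar u_a,Np_a)\le s^2$ with $s\ge1$, then $|Np_a-\bar u_a|\le3s^2\beta_a$ for all $a$. Therefore $N\mu(y)-\alpha\in3s^2Z$. The set of such $y$ has volume at most $Cs^{2m}N^{-m}\Sigma$, and summing over $s$ gives $\qcal_N(\alpha)\le CN^{-m}\Sigma\,e^{\ecal(\bar u)}$.

For the lower bound, let $y^*=(\sqrt{\bar u_a/N})_{a\in A}$. This point lies over $M$, on the orbit corresponding to $P'$. By continuity in \eqref{monomial}, $|\chi_\alpha(y^*)|^2=e^{\ecal(\bar u)}$. Apply \eqref{submean} with $r=N^{-1/2}$ at the points $e^{i\varphi}\cdot y^*$, and average over the real torus. This gives
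$$e^{\ecal(\bar u)}\le CN^m\,\qcal_N(\alpha)\,\sup_y\operatorname{meas}\{\varphi:\ y\in B(e^{i\varphi}\cdot y^*,N^{-1/2})\}.$$
Let $\varphi,\varphi'$ lie in one of the sets on the right. The squared sine of the angle between $e^{i\varphi}\cdot y^*$ and $e^{i\varphi'}\cdot y^*$ is at most $4/N$. By Lagrange's identity it is at least
$$N^{-2}\,\bar u_a\bar u_{a_0}\,\big|e^{i\langle a-a_0,\varphi-\varphi'\rangle}-1\big|^2 .$$
Hence $|e^{i\langle a-a_0,\varphi-\varphi'\rangle}-1|\le C/\beta_a$ for every $a$. For $J$ as in the definition of $\Sigma$, the map $\varphi\mapsto(\langle a-a_0,\varphi\rangle)_{a\in J}$ is a covering of tori and preserves Haar measure. So each of the sets has measure at most $C/\Sigma$. This completes the proof of Proposition \ref{PQ} and of Theorem \ref{toric}.\qed

\subsection{Proof of Theorem \ref{polytope}}\label{s-poly}
Fix the weights $c$. By Theorems \ref{main} and \ref{toric},
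$$\max_\alpha\Gamma_N(\alpha)=\delta\log N+O(1).$$
Let $\delta'=\sup\gamma(\ell,b)$. Given $\ell$, write $A_<$, $A_=$ and $A_>$ for the subsets of $A$ on which $\ell<1$, $\ell=1$ and $\ell>1$.

\subsubsection{The inequality $\delta'\le\delta$}
Fix $\ell$ and $b$. Put $\lambda_a=\kappa_Nc_aN^{1-\ell(a)}$, where $\kappa_N\asymp1$ is chosen so that $\sum\lambda_a=N$. Choose an integer vector $u^*$ supported in $A_<$, with $u^*_a=\lambda_a+O(1)$ and $\sum u^*_a=N-b_{m+1}$. Define $\alpha$ by $(\alpha,N)=b+\hat Au^*$.

For large $N$, adding $u^*$ to a fixed admissible solution of $\hat Au=b$ gives a point of $\Omega$. In particular, $\Omega\cap\Z^A\ne\emptyset$. On $\Omega$, the function $\ecal_\lambda(u)=\sum\eta(u_a,\lambda_a)$ differs from $\ecal$ by a constant. The real solution of cost zero shows that $\min_\Omega\ecal_\lambda=O(1)$. If $u\in\Omega$ is integral, then $u-u^*$ is an admissible integer solution, so
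$$\ecal_\lambda(u)\ge\sum_{a\in A_>}u_a(\ell(a)-1)\log N-O(1)\ge\gamma(\ell,b)\log N-O(1).$$
Hence $\gamma(\ell,b)\le\delta$.

\subsubsection{The inequality $\delta\le\delta'$}
Choose $\alpha$ to maximize $\Gamma_N$, and pass to a subsequence along which the face $P'$ is fixed. For $a\in A\cap P'$ write $\bar u_a=c_aN^{1-\ell_N(a)}$, with $\ell_N$ affine. Then $\min_{P'}\ell_N\to0$. We use twice the fact that a lattice point sufficiently close to a fixed rational polyhedral cone lies in that cone.

First, the $\ell_N$ are bounded on $P'$. Otherwise a normalized subsequence would converge to a nonnegative affine function that vanishes exactly on a proper face $P''$ of $P'$. Then $\bar u_a\to0$ for $a\notin P''$, which forces $\alpha\in NP''$. This contradicts the choice of $P'$. So we may assume that $\ell_N\to\ell$, and we extend $\ell$ to $\R^m$ so that $\ell>1$ on $A\setminus P'$.

Second, $\bar u_a\to0$ on $A_>$. Hence, for large $N$, the equation $\hat Au=(\alpha,N)$ has an admissible real solution of cost zero. It also has the admissible integer solution $u^0$. So it has an admissible integer solution $u$ of cost at most $\delta'$.

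Both $u$ and $u^0$ are bounded on $A_>$. In a conformal decomposition $u-u^0=\sum t_jg_j$, the coefficient $t_j$ is therefore bounded unless $g_j$ vanishes on $A_>$. Subtract $\lfloor t_j\rfloor g_j$ from $u$ for each $g_j$ that vanishes on $A_>$. The result $u'$ has the same cost as $u$, lies between $u^0$ and $u$ in each coordinate, and satisfies $|u'-\bar u|\le C$. Since $\bar u_a\to\infty$ on $A_<$, we have $u'\in\Omega$ for large $N$. By \eqref{relative},
$$\Gamma_N(\alpha)\le\sum_a\eta(u_a',\bar u_a)\le\delta'\log N+o(\log N).$$
Thus $\delta=\delta'$.

\subsubsection{Normal polytopes}
We use the following lemma \cite{EW,BGT}. If $Q$ is a lattice polytope in $\R^m$ and $n\ge m\ge2$, then every lattice point of $nQ$ is the sum of a lattice point of $(n-1)Q$ and one of $Q$.

Let $Q$ be the convex hull of $A_<\cup A_=$. Its lattice points are exactly the points of this set. Adding vectors $(a,1)$ with $a\in A_<$ to $b$ does not change $\gamma(\ell,b)$. So we may assume that $b=(x,n)$ with $x\in nQ$. By the lemma we may remove lattice points of $Q$, which cost nothing, until $n\le m-1$. By normality, $x=a_1+\dots+a_n$ with $a_i\in A$. We have $\sum\ell(a_i)\le n$, since $x\in nQ$. If $j\ge1$ of the $a_i$ lie in $A_>$, the total cost is at most $n-j\le m-2$. Otherwise it is zero. Hence $\delta\le m-2$.

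For sharpness we use the example of \cite{EW}. Let $q\ge2$ and
$$a=\Big(1-\frac1q,\dots,1-\frac1q,\frac1q\Big).$$
In the lattice $\Z^m+\Z a$, consider $P=\{x\ge0:\sum x_i\le m\}$. It is the $m$-fold dilate of a lattice simplex, so it is normal by the lemma. Take $\ell(x)=\sum x_i$. Then $A_<=\{0\}$, and $A_=$ contains the standard basis vectors. So $b=(a,1)$ has an admissible real solution of cost zero.

The point $a$ is not a sum of two nonzero lattice points of the orthant. Indeed, one summand would have last coordinate $0$. It would then lie in $\Z^m$ with all coordinates less than $1$, and so it would vanish. Therefore
$$\gamma(\ell,b)=\ell(a)-1=(m-2)\Big(1-\frac1q\Big),$$
which tends to $m-2$ as $q\to\infty$.\qed

\end{document}
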